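\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\cE}{\check{\mathbb{E}}}
\newcommand{\cP}{\check{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{atheo}{Theorem}[section]
\newtheorem{adefi}[atheo]{Definition}
\newtheorem{alem}[atheo]{Lemma}
\newtheorem{arem}[atheo]{Remark}
\newtheorem{acor}[atheo]{Corollary}
\newtheorem{apro}[atheo]{Proposition}
\newtheorem{aex}[atheo]{Example}
\newtheorem{acond}[atheo]{Hypothesis}

\begin{document}

\title[Almost sure growth of age-dependent branching processes]{Almost sure exponential growth of age-dependent branching processes with Markov dependence, without moment assumptions}
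\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider branching processes in which lifetimes and offspring numbers are driven by a Markov chain. We first show that multiplicative ergodicity of the Laplace transforms forces their growth rate to be analytic, which removes the additional hypotheses from the Ces\`aro theorem of Herv\'e, Louhichi and P\`ene. Our main result is a strong law of large numbers for general branching processes on an arbitrary standard Borel type space. It assumes only that the mean kernel at the Malthusian parameter is irreducible, recurrent and non-lattice: no spectral gap, no $x\log x$ condition and no tail condition on the reproduction are needed. It removes Nerman's condition on the reproduction process when there is one type, and answers a question of Andr\'e and Duchamps when there are countably many. We also characterize the non-degeneracy of the limit, and treat the Knudsen gas and the linear autoregressive model.
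\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The classical models of cell proliferation treat the cells as independent. In the Bellman--Harris process each cell lives for a random time and is then replaced by a random number of daughters. All these variables are independent, and the number $N_t$ of cells alive at time $t$ grows exponentially fast \cite{Ha}. Observed lifetimes of related cells are correlated, however. To account for this, Louhichi and Ycart \cite{LY}, and then Herv\'e, Louhichi and P\`ene \cite{HLP}, studied what we shall call the \emph{cell model}:
\begin{itemize}
\item each cell $u$ carries a type $x_u\in\X$, lives for a time $\xi(x_u)\ge0$, and then splits into $\kappa(x_u)\ge2$ daughters;
\item along each line of descent, the types are distributed as a given process $(X_n)_{n\ge0}$.
\end{itemize}
The mean of $N_t$ is governed by the Laplace transforms
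$$g_n(\gamma):=\E\Big[\Big(\prod_{j=0}^{n-1}\kappa(X_j)\Big)(\kappa(X_n)-1)\,e^{-\gamma\sum_{j=0}^n\xi(X_j)}\Big],\qquad G(\gamma):=\sum_{n\ge0}g_n(\gamma),$$
and its growth rate is $\nu:=\inf\{\gamma>0: G(\gamma)<\infty\}$.

When $(X_n)$ is a Markov chain with kernel $P$, Theorem 2.8 of \cite{HLP} (we use the numbering of the arXiv version) gives spectral conditions on $P_\gamma f:=P(\kappa e^{-\gamma\xi}f)$ under which $g_n(\gamma)$ is exponentially close to $A(\gamma)\rho(\gamma)^n$. This property is called multiplicative ergodicity. Theorem 2.9 there concludes that $A$ and $\rho$ are $C^1$ and that
\begin{equation}\label{cesaro}
\lim_{t\to\infty}\frac1t\int_0^te^{-\nu s}\,\E[N_s]\,ds=C_\nu .
\end{equation}
It needs a chain of four Banach spaces, the condition $\rho'(\nu)\neq0$, and a hypothesis which in the examples amounts to a moment of order larger than one for $\xi$. Almost sure convergence of $e^{-\nu t}N_t$ is obtained in \cite[Theorem 3.6]{HLP} when the $\kappa(X_n)$ are i.i.d., square integrable and independent of the lifetimes, under further analyticity and summability conditions.

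We first prove that multiplicative ergodicity alone makes $A$ and $\rho$ analytic and yields \eqref{cesaro}. We then show that, for an irreducible chain and non-lattice lifetimes, much more is true:
\begin{equation}\label{goal}
e^{-\nu t}N_t\longrightarrow c\,W\quad\text{almost surely},
\end{equation}
and the mean converges too. All that is required is that $P_\nu$ fix a positive function and a finite measure which integrates it. The limit is positive as soon as $\log\kappa$ is integrable for a tilted stationary law, and in particular when $\kappa$ is bounded.

We derive \eqref{goal} from a theorem on general (Crump--Mode--Jagers) branching processes, for which the following was known. With one type, Nerman \cite{Ne} proved almost sure convergence under two domination conditions, his Conditions 5.1 and 5.2. The first bears on the tail of the reproduction process, and holds if the discounted age at childbearing has a finite $t\log^{1+\eps}t$ moment. Gatzouras \cite{Ga} treated the lattice case, and \cite{IM} treats finitely many types. On an abstract type space, the theorems of Jagers \cite{Ja} and Olofsson \cite{Ol09} give $\L^1$ convergence under an $x\log x$ condition; see also \cite{JN,Ol96} and the recent account in \cite{KKM}. In discrete time, Asmussen and Hering \cite{AH} proved a strong law when the mean semigroup converges uniformly, and Bansaye, Berah and Cloez \cite{BBC} when it converges at a sufficient rate in a weighted norm, in both cases under a condition of $L\log L$ type. For countably many types, Andr\'e and Duchamps \cite{AD} found a sharp criterion for non-degeneracy. They obtained almost sure convergence under an additional variance or entropy condition, and asked whether that condition can be dropped and whether their results extend to general type spaces.

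Theorem \ref{main} below gives almost sure convergence on a general type space with none of these conditions on the reproduction. To our knowledge it is new even with one type. It holds for almost every initial type and for characteristics that depend on the life of one individual. We do not look for another normalization when $W=0$.

Several ingredients of the proof are classical. Truncation at a level depending on the birth time goes back to \cite{AH,Ne}, and the orthogonality of centred characteristics is central in \cite{IKM}. We also use Nummelin's splitting \cite{Nu}, and we identify the limit by a Choquet--Deny argument, as in Feller's proof of the renewal theorem \cite{Fe}. The point of our proof is to truncate the \emph{total} contribution of each individual and to sum the variances over all times at once. This costs only a first moment, and it leads to a maximal inequality for merely integrable characteristics.

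Section \ref{first} deals with the first moment. Section \ref{second} states the almost sure results and the examples, and Section \ref{tools} collects the tools. The examples are treated in Section \ref{examples}. Theorem \ref{main} is proved in Section \ref{proofmain}, up to a proposition established in Section \ref{CD}. Section \ref{proofKS} concerns the non-degeneracy of the limit, and Section \ref{counter} gives counter-examples.

\section{Behavior of the first moment, multiplicative ergodicity}\label{first}

No Markov property is used in this section.

\begin{adefi}[\cite{HLP}]
The cell model is \emph{multiplicatively ergodic} on an open interval $J\subset(0,\infty)$ if there are continuous functions $A,\rho:J\to(0,\infty)$ with the following property. For every compact $K\subset J$ there are $M>0$ and $\theta\in(0,1)$ such that $|g_n-A\rho^n|\le M(\theta\rho)^n$ on $K$ for all $n\ge0$.
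\end{adefi}

\begin{atheo}\label{analytic}
Assume multiplicative ergodicity on $J$. Then $A$ and $\rho$ are real analytic on $J$. If $\inf_J\rho<1<\sup_J\rho$, then $\nu\in J$, $\rho(\nu)=1$, $\rho'(\nu)<0$, and \eqref{cesaro} holds with
$$C_\nu=-\frac{A(\nu)}{\nu\rho'(\nu)}\in(0,\infty).$$
\end{atheo}

In particular, on the interior of the interval considered there, conclusions (i$'$) and (ii$'$) of \cite[Theorem 2.9]{HLP} already hold under the hypotheses of \cite[Theorem 2.8]{HLP}, with analyticity in place of $C^1$ smoothness.

\begin{proof}
Fix $\gamma_0\in J$. To prove analyticity at $\gamma_0$ we may divide $g_n$ by $\rho(\gamma_0)^n$, and so assume $\rho(\gamma_0)=1$. Let $\theta$ correspond to a compact neighbourhood $K$ of $\gamma_0$, and choose $\eps\in(0,1)$ with
$$s:=\theta^{1/2}(1+\eps)^2(1-\eps)^{-2}<1 .$$
Each $g_n$ is holomorphic on $\{\operatorname{Re}z\in J\}$, with $|g_n(z)|\le g_n(\operatorname{Re}z)$. Put $e_n:=g_ng_{n+2}-g_{n+1}^2$. Take a disc centred at $\gamma_0$ whose real diameter lies in $K\cap\{\rho\le1+\eps\}$. For some $M'$ we have $|e_n|\le M'(1+\eps)^{2n}$ on the disc, and $|e_n|\le M'(1+\eps)^{2n}\theta^n$ on the diameter. Near $\gamma_0$, the diameter has harmonic measure at least $1/2$ in each half-disc. By the two-constants theorem, $|e_n|\le M'(1+\eps)^{2n}\theta^{n/2}$ on a smaller disc that does not depend on $n$.

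Let $q_n:=g_{n+1}/g_n$, $a:=A(\gamma_0)/2$ and $M'':=M'a^{-2}(1-\eps)^{-2}$. Choose $n_0$ with $M''\sum_{n\ge n_0}s^n<\eps/2$ and such that $|g_{n_0}|>a$ and $|q_{n_0}-1|<\eps/2$ at $\gamma_0$. The last two inequalities persist on a still smaller disc $D$. If $|q_k-1|<\eps$ on $D$ for $n_0\le k\le n$, then $|g_n|,|g_{n+1}|\ge a(1-\eps)^{n+1}$ on $D$, and hence
$$|q_{n+1}-q_n|=\frac{|e_n|}{|g_ng_{n+1}|}\le M''s^n .$$
By induction this holds for all $n\ge n_0$. So $q_n$ converges on $D$, uniformly and geometrically fast, to a holomorphic extension of $\rho$ without zeros. Then $g_n/\rho^n=g_{n_0}\rho^{-n_0}\prod_{k=n_0}^{n-1}(q_k/\rho)$ converges uniformly on $D$ to a holomorphic extension of $A$.

We return to the original normalization. The function $\log\rho=\lim n^{-1}\log g_n$ is non-increasing, and it is convex by H\"older's inequality. On $J$, $G$ is finite exactly where $\rho<1$. If $\log\rho$ takes both signs, it therefore has a unique zero, which is $\nu$, and $\rho'(\nu)<0$. Since $G=A/(1-\rho)+O(1)$ to the right of $\nu$, we get $\frac{\gamma}{\nu+\gamma}G(\nu+\gamma)\to C_\nu$ as $\gamma\downarrow0$. By \cite[Corollary 2.2]{HLP}, the existence of this limit implies \eqref{cesaro}.
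\end{proof}

\section{Almost sure convergence, examples}\label{second}

\subsection{General branching processes}
Let $\X$ be a standard Borel space. Time runs in $\T=\R$ or $\T=\Z$, and $dt$ is the Lebesgue or the counting measure. An individual $u$ has a generation $|u|$, a type $x_u$ and a birth time $\sigma_u\in\T$. Under $\P_x$, the ancestor has type $x$ and is born at time $0$. Each individual draws a \emph{life} $\omega_u$, whose law depends measurably on $x_u$ only, independently of the others given the types. The life determines a finite or countable family of children, with their types and the (non-negative) ages at which they are born. See \cite{Ja} for the construction and for the branching property. Sisters may depend on each other in any way.

A \emph{characteristic} is a measurable real function $\chi(x,\omega,t)$. We write $\chi_u(t):=\chi(x_u,\omega_u,t)$, and $\chi(t)$ for that of the ancestor. Given $\nu>0$ and $h:\X\to(0,\infty)$, put
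$$L_u:=e^{-\nu\sigma_u}h(x_u),\qquad W_n:=\sum_{|u|=n}L_u .$$
If $\E_xW_1=h(x)$ for all $x$, then $W_n$ is a martingale, whose limit we denote by $W$. The \emph{spine} is then the Markov random walk $(X_n,T_n)$, started from $(x,0)$ under $\hP_x$, defined by
\begin{equation}\label{spine}
\hE_xf(X_1,T_1)=\frac1{h(x)}\,\E_x\sum_{|u|=1}L_u\,f(x_u,\sigma_u).
\end{equation}
Irreducibility and recurrence are understood as in \cite{MT}.

\begin{acond}\label{hyp}
There are $\nu>0$ and a measurable $h:\X\to(0,\infty)$ such that $\E_xW_1=h(x)$ for all $x$, and:
\begin{enumerate}[(i)]
\item the spine chain $(X_n)$ is irreducible and recurrent, with $\sigma$-finite invariant measure $\Pi$;
\item (non-lattice condition) if $\theta\in\R$ and a measurable $f$ with $|f|=1$ satisfy $f(X_1)=e^{i\theta T_1}f(X_0)$ $\hP_\Pi$-a.s., then $e^{i\theta t}=1$ for all $t\in\T$.
\end{enumerate}
\end{acond}

We set $\ell:=h^{-1}\Pi$ and $\beta:=\hE_\Pi T_1$. By (ii), $\beta\in(0,\infty]$.

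\begin{atheo}\label{main}
Assume Hypothesis \ref{hyp}. Let $\chi\ge0$ be a characteristic, c\`adl\`ag in $t$ if $\T=\R$, such that
\begin{equation}\label{dri}
\int_\X\ell(dx)\;\E_x\sum_{k\in\Z}\ \sup_{t\in[k,k+1)\cap\T}e^{-\nu t}\chi(t)<\infty .
\end{equation}
Put $c_\chi:=\beta^{-1}\int\ell(dx)\int_\T e^{-\nu t}\,\E_x\chi(t)\,dt$, with $1/\infty=0$. Then, for $\Pi$-almost every $x$, as $t\to\infty$ in $\T$,
$$e^{-\nu t}\sum_u\chi_u(t-\sigma_u)\longrightarrow c_\chi W\qquad\P_x\text{-a.s.},$$
and the expectation of the left side tends to $c_\chi h(x)$. If $\E_xW=h(x)$, the convergence also holds in $\L^1(\P_x)$.
\end{atheo}

\begin{arem}
With one type, \eqref{dri} is implied by Nerman's Condition 5.2, and his Condition 5.1 has disappeared. For $\T=\Z$, \eqref{dri} only says that the integral in $c_\chi$ is finite. For $\T=\R$, finiteness of that integral suffices for the convergence of averages over windows, see \eqref{windows}. The convergence of the expectation is not new: it is the Markov renewal theorem \cite{Sh,Al}, which our proof recovers.
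\end{arem}

\begin{acor}\label{GW}
Consider a multi-type Galton--Watson process whose mean kernel $S$ is irreducible and aperiodic. Suppose that $Sh=e^\nu h$, $\ell S=e^\nu\ell$ and $\ell(h)=1$, for some $\nu>0$, some $h:\X\to(0,\infty)$ and some measure $\ell$. Then, for $f\in\L^1(\ell)$ and $\ell$-almost every $x$,
$$e^{-\nu n}\sum_{|u|=n}f(x_u)\longrightarrow\ell(f)\,W\qquad\P_x\text{-a.s.}$$
If $\X$ is countable and $Z_n(y)$ is the number of individuals of type $y$ in generation $n$, then $\sum_yh(y)\,|e^{-\nu n}Z_n(y)-\ell(y)W|\to0$ $\P_x$-a.s.
\end{acor}

\begin{proof}
Take $\T=\Z$, $\sigma_u=|u|$ and $\chi=f^\pm(x)\one_{\{t=0\}}$. The spine is irreducible and aperiodic with invariant probability $h\ell$, so Hypothesis \ref{hyp} holds with $\beta=1$. The last assertion follows from $W_n\to W$ and Scheff\'e's lemma.
\end{proof}

The last assertion answers the question that follows the theorem on the type distribution in \cite{AD}.

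\subsection{Non-degeneracy of the limit}
We add to the spine the weight $V_n$ of the family of its $n$-th member. Given the past and $X_n=x$, the law of $(X_{n+1},T_{n+1}-T_n,V_n)$ is defined by \eqref{spine}, with $f(x_u,\sigma_u,W_1)$ on the right side.

\begin{atheo}\label{KS}
Assume Hypothesis \ref{hyp}, $\Pi(\X)=1$ and $\beta<\infty$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $n^{-1}\log^+V_n\to0$ $\hP_\Pi$-a.s., and $\E_xW=h(x)$ for $\Pi$-almost every $x$;
\item $\limsup n^{-1}\log^+V_n=\infty$ $\hP_\Pi$-a.s., and $W=0$ $\P_x$-a.s.\ for $\Pi$-almost every $x$.
\end{enumerate}
\end{atheo}

The $x\log x$ condition of \cite{Ja,Ol09} reads $\hE_\Pi\log^+V_0<\infty$. It implies (a), but it is not necessary \cite{AD}. Theorem \ref{KS} is a counterpart, for general type spaces, of the criterion of \cite{AD}. It is a short consequence of the spine method \cite{LPP,BK} and of Tanny's zero-one law \cite{Ta}.

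\subsection{Application to the cell model}
Let $P$ be a Markov kernel on $\X$ with invariant probability $\pi$. We assume that the daughters of a cell of type $x$ have a joint law depending only on $x$, with all marginals equal to $P(x,\cdot)$. Given their types, they found independent populations.

\begin{atheo}\label{cells}
Assume that $P$ is irreducible, and that there are no $\theta\neq0$ and measurable $f$ with $|f|=1$ such that $f(y)=e^{i\theta\xi(x)}f(x)$ for $\pi(dx)P(x,dy)$-almost all $(x,y)$. Assume that, for some $\nu>0$, there are a measurable function $\phi:\X\to(0,\infty)$ and a finite measure $\lambda$ with
\begin{equation}\label{eigen}
P_\nu\phi=\phi,\qquad\lambda P_\nu=\lambda,\qquad\lambda(\phi)=1 .
\end{equation}
Put $h:=\kappa e^{-\nu\xi}\phi$, $\ell:=\lambda P$, $\Pi:=h\ell$ and $c:=\ell(1-e^{-\nu\xi})/(\nu\,\Pi(\xi))$. Then, for $\pi$-almost every $x$:
\begin{enumerate}[(i)]
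\item $e^{-\nu t}N_t\to cW$ $\P_x$-a.s., and $e^{-\nu t}\E_xN_t\to c\,h(x)$;
\item if $\Pi(\log\kappa)<\infty$, then $c>0$, $\E_xW=h(x)$, $W>0$ $\P_x$-a.s., and the convergence also holds in $\L^1(\P_x)$.
\end{enumerate}
\end{atheo}

When $c>0$, (i) shows that $\nu$ is the growth rate defined in the introduction. The condition in (ii) cannot be weakened: in the i.i.d.\ case it is necessary for a non-zero limit (Remark \ref{sharp}).

\subsection{Markovian examples}
Both examples come from \cite{HLP}, but the assumptions here are weaker. In both, $\kappa$ is bounded.

\begin{aex}[Knudsen gas]\label{knudsen}
$P=\alpha\pi+(1-\alpha)P'$, where $P'$ is a Markov kernel preserving $\pi$, $0<\alpha\le1$, and $(1-\alpha)\sup\kappa<1$. For $\kappa\equiv2$ this means $\alpha>1/2$.
\end{aex}

\begin{aex}[Linear autoregressive model]\label{AR}
$\X=\R$ and $X_n=\alpha X_{n-1}+\vartheta_n$ with $|\alpha|<1$. The $\vartheta_n$ are i.i.d., with a positive density and $\E\log^+|\vartheta_1|<\infty$, so that $\pi$ exists. Moreover $\xi(x)\to\infty$ as $|x|\to\infty$.
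\end{aex}

\begin{atheo}\label{thmex}
In Examples \ref{knudsen} and \ref{AR}, assume that $\pi(\xi=0)=0$ and that $\pi(\xi\in d\Z)<1$ for every $d>0$. Then the hypotheses of Theorem \ref{cells} hold, with $h$ bounded and $c>0$. For \emph{every} initial distribution $\mu$, $e^{-\nu t}N_t\to cW$ almost surely and in $\L^1$, where $W>0$ almost surely and $\E_\mu W=\mu(h)$.
\end{atheo}

No moment or growth condition is imposed on $\xi$, and no regularity on the density of $\vartheta_1$.

\section{Tools for Markov models}\label{tools}

\subsection{Notations}
In Sections \ref{tools}, \ref{proofmain} and \ref{CD} we assume Hypothesis \ref{hyp}, and ``a.s.'' means $\P_x$-a.s.\ for $\Pi$-almost every $x$. A given $\Pi$-null set of types is a.s.\ never visited. Since $\beta>0$, recurrence gives $T_n\to\infty$ for almost every starting point. For a characteristic $\psi$ we put
$$\bar\psi(x,t):=\E_x\psi(t),\qquad\|\psi\|:=\int\Pi(dx)\,\E_x\!\int_\T|\psi(t)|\,dt,\qquad\langle\psi\rangle:=\iint\bar\psi\,d\Pi\,dt,$$
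and we call $\psi$ \emph{integrable} if $\|\psi\|<\infty$. The elements of $\L^1:=\L^1(\Pi\otimes dt)$ are the integrable characteristics that do not depend on the life. Fix $\delta\in(0,1]$, with $\delta=1$ if $\T=\Z$. Let $I_j:=[j\delta,(j+1)\delta)\cap\T$ and
$$Z_t(\psi):=\sum_uL_u\,\psi_u(t-\sigma_u),\qquad Y_j(\psi):=\int_{I_j}Z_s(\psi)\,ds .$$
The symbol $o(1)$ refers to $j\to\infty$. The operator $Q\varphi(x,t):=\hE_x\varphi(X_1,t-T_1)$ is a positive contraction of $\L^1$ that preserves integrals. With $U:=\sum_{n\ge0}Q^n$, iterating \eqref{spine} gives, for $\psi\ge0$,
\begin{equation}\label{m2o}
\E_xZ_t(\psi)=h(x)\,U\bar\psi(x,t).
\end{equation}

\subsection{Nerman's martingale}
Let $\psi^0(t):=h(x)^{-1}\sum_{|u|=1}L_u\one_{\{0\le t<\sigma_u\}}$. Then $\bar\psi^0(x,t)=\hP_x(0\le t<T_1)$, so that $\langle\psi^0\rangle=\beta$ and, for almost every $x$,
\begin{equation}\label{U0}
U\bar\psi^0(x,t)=\sum_n\hP_x(T_n\le t<T_{n+1})=\one_{\{t\ge0\}} .
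\end{equation}
The following fact is known \cite{Ne,Ja,BK}. We recall the argument.

\begin{alem}\label{nerman}
$Y_j(\psi^0)\to\delta W$ a.s., and $\E_xY_j(\psi^0)=\delta h(x)$ for $j\ge0$.
\end{alem}

\begin{proof}
For $t\ge0$, $\mathcal W_t:=Z_t(\psi^0)$ is the total weight of the set $\mathcal I_t$ of individuals born after $t$ to a mother born by time $t$. It has mean $h(x)$ by \eqref{m2o} and \eqref{U0}. By the branching property, it is a martingale for the $\sigma$-fields $\mathcal F_t$ generated by the lives of the individuals born by time $t$. Let $W'$ be its limit along rational times, and let $\mathcal H_n$ be generated by the lives of the generations before $n$. Both $\E[W_n\mid\mathcal F_t]$ and $\E[\mathcal W_t\mid\mathcal H_n]$ equal
$$\sum_{|u|=n,\ \sigma_u\le t}L_u+\sum_{u\in\mathcal I_t,\ |u|\le n}L_u .$$
This tends in $\L^1(\P_x)$ to $\mathcal W_t$ as $n\to\infty$, and to $W_n$ as $t\to\infty$. Fatou's lemma gives $\E[W\mid\mathcal F_t]\le\mathcal W_t$ and $\E[W'\mid\mathcal H_n]\le W_n$, whence $W'=W$.

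For $\T=\R$, let $\mathcal W_{t+}$ be the right limit along rationals. As $\mathcal W_t$ is a sum of non-negative right-continuous functions, $\mathcal W_t\le\mathcal W_{t+}$, while $\E_x\mathcal W_{t+}\le h(x)$. So a.s.\ $\mathcal W_t=\mathcal W_{t+}$ for almost all $t$, and $\mathcal W_{t+}\to W$.
\end{proof}

\subsection{Truncation}
Let $\Phi\ge0$ be a finite function of the type and the life. Put $\Lambda(z):=\min(z,1/z)$ and
$$w_\Phi(y,t):=\E_y\big[\Phi\,\Lambda(e^{\nu t}h(y)\Phi)\big].$$
Since $\min(z,1)^2=z\Lambda(z)$, we have
\begin{equation}\label{w1}
\E\big[\min(L_u\Phi_u,1)^2\mid x_u,\sigma_u\big]=L_u\,w_\Phi(x_u,-\sigma_u).
\end{equation}
The integral $\int_\T\Lambda(ze^{\nu t})\,dt$ is bounded by a constant $c_\nu$, \emph{uniformly in $z>0$}. This is why no logarithmic moment of $h$ or $\Phi$ will be needed. We obtain
\begin{equation}\label{w2}
\int_\T w_\Phi(y,t)\,dt\le c_\nu\,\E_y\Phi,\qquad w_\Phi(y,t)\le e^{\nu|t-s|}w_\Phi(y,s).
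\end{equation}

\begin{alem}\label{hopf}
If $w\in\L^1$ is non-negative and satisfies the second inequality in \eqref{w2}, then $Uw(x,0)<\infty$ for almost every $x$. Consequently, if $\int\E_x\Phi\,\Pi(dx)<\infty$, then for almost every $x$
\begin{equation}\label{sum}
\E_x\sum_u\min(L_u\Phi_u,1)^2<\infty .
\end{equation}
\end{alem}

\begin{proof}
By Hopf's decomposition \cite[Chapter 3]{Kr}, $\X\times\T$ splits into a conservative and a dissipative part. For every non-negative $\varphi\in\L^1$, we have $U\varphi\in\{0,\infty\}$ a.e.\ on the first and $U\varphi<\infty$ a.e.\ on the second. Take $p\in\L^1$ with $p>0$. By \eqref{U0}, $0<U(\bar\psi^0\wedge p)\le1$ a.e.\ on $\{t\ge0\}$. As $Q$ commutes with time translations, the conservative part is null. Hence $Uw(x,s)<\infty$ for almost all $(x,s)$, and $Uw(x,0)\le e^{\nu|s|}Uw(x,s)$. Finally, the left side of \eqref{sum} equals $h(x)Uw_\Phi(x,0)$, by \eqref{w1} and \eqref{m2o}.
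\end{proof}

\begin{alem}\label{trunc}
Let $\psi\ge0$ be a characteristic such that $\Phi:=\int\psi(t)\,dt$ is a.s.\ finite and satisfies \eqref{sum}. This is the case if $\psi$ is integrable. Then:
\begin{enumerate}[(a)]
\item $Y_j(\psi)\le Y_j(\bar\psi)+o(1)$ a.s.;
\item if $\Phi\le g(x)$ with $\Pi(g)<\infty$, then $Y_j(\psi)=Y_j(\bar\psi)+o(1)$ a.s.
\end{enumerate}
Part (a) uses only the branching property and \eqref{sum}.
\end{alem}

\begin{proof}
Let $F_u(j):=L_u\int_{I_j}\psi_u(s-\sigma_u)\,ds$, so that $\sum_{j\in\Z}F_u(j)=L_u\Phi_u$. Enumerate the potential individuals so that ancestors precede descendants. Let $F'_u(j):=F_u(j)\one_{\{L_u\Phi_u\le1\}}$, and let $F''_u(j)$ be its conditional expectation given the lives of the individuals preceding $u$. For each $j$, the terms of $D_j:=\sum_u(F'_u(j)-F''_u(j))$ are martingale differences. Hence
$$\sum_j\E_xD_j^2\le\sum_u\E_x\sum_jF'_u(j)^2\le\sum_u\E_x\big[(L_u\Phi_u)^2\one_{\{L_u\Phi_u\le1\}}\big]<\infty .$$
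Thus each series $D_j$ converges, and $D_j\to0$, a.s. By \eqref{sum}, only finitely many $u$ have $L_u\Phi_u>1$, and each of them has $F_u(j)\to0$. Therefore
$$Y_j(\psi)=\sum_uF''_u(j)+o(1).$$
Now $F''_u(j)\le L_u\int_{I_j}\bar\psi(x_u,s-\sigma_u)\,ds$, which gives (a). In case (b), this inequality is an equality when $L_ug(x_u)\le1$. By \eqref{sum} applied to $g$, the other individuals are finitely many, and each contributes $o(1)$.
\end{proof}

\subsection{A small set}

\begin{alem}\label{small}
There are a set $C$ with $0<\Pi(C)<\infty$, an integer $m\ge1$ and constants $c_0,t_0,b>0$ such that
\begin{equation}\label{minor}
\hP_x(X_m\in dy,\ T_m\le t_0)\ge c_0\one_C(x)\one_C(y)\,\Pi(dy),
\end{equation}
and such that $\Xi_t:=\sum_uL_u\one_{\{x_u\in C,\ t\le\sigma_u\le t+t_0+1\}}$ satisfies $\Xi:=\sup_t\Xi_t<\infty$ a.s.\ and $\sup_t\E_x\Xi_t\le b\,h(x)$ for almost every $x$.
\end{alem}

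\begin{proof}
Since $\beta>0$, there is $\eps\in(0,1)$ such that $\{x:\E_x\min(\psi^0(\eps),1)\ge\eps\}$ has positive measure. By Orey's theorem \cite[Theorem 5.2.1]{MT}, this set contains a set $C_0$ with $0<\Pi(C_0)<\infty$ such that some $m_0$-step transition density is at least $c_1>0$ on $C_0^2$. Let $p_T(x,y)$ be the density of the absolutely continuous part of $\hP_x(X_{m_0}\in dy,\,T_{m_0}\le T)$. The measure of $E_T:=\{p_T\ge c_1/2\}\cap C_0^2$ tends to $\Pi(C_0)^2$ as $T\to\infty$. Let $C$ be the set of $x\in C_0$ whose horizontal and vertical sections in $E_T$ both have measure at least $\frac34\Pi(C_0)$. For large $T$, $\Pi(C)>0$, and $\int p_T(x,z)p_T(z,y)\,\Pi(dz)\ge c_1^2\Pi(C_0)/8$ on $C^2$. This is \eqref{minor} with $m=2m_0$ and $t_0=2T$.

The characteristic $\psi(t):=\one_C(x)\min(\psi^0(\eps),1)\one_{[0,\eps]}(t)$ satisfies $\psi\le\psi^0$ and $\int\psi\,dt\le\one_C(x)$. By Lemmas \ref{nerman} and \ref{trunc}(b), the sequence $Y_j(\bar\psi)$ is a.s.\ bounded, and its terms have mean at most $\delta h(x)$. Since $\bar\psi\ge\eps\one_C(x)\one_{[0,\eps]}(t)$, we have $\eps^2\,\Xi_t\le\int_{[t,t+t_0+2]}Z_s(\bar\psi)\,ds$. Both bounds follow.
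\end{proof}

\section{Knudsen gas and linear autoregressive model: proof of Theorem \ref{thmex}}\label{examples}

In both examples $\pi\ll P(x,\cdot)$ for every $x$. So $P$ is irreducible. Moreover a function $f$ as in Theorem \ref{cells} is a.e.\ constant, which forces $e^{i\theta\xi}=1$ a.e. This is excluded by assumption. We use two further properties.
\begin{enumerate}[(A)]
\item For each $\gamma>0$ there are $\eps>0$ and $q<1$ such that $P_\gamma\one_B\le q$ whenever $\pi(B)\le\eps$.
\item There is a non-empty set $D$ on which $\xi$ is bounded and $\inf_{x\in D}P(x,D)>1/2$.
\end{enumerate}
For the Knudsen gas, $P_\gamma\one_B\le(\alpha\pi(B)+1-\alpha)\sup\kappa$. Since $\alpha>1/2$, we may take $D=\{\xi\le a\}$ with $a$ large.

For the autoregressive model, $\pi$ is equivalent to the Lebesgue measure. We have $\kappa e^{-\gamma\xi}\le1/4$ outside a bounded interval $I$, and $\sup_xP(x,B\cap I)\to0$ as the Lebesgue measure of $B\cap I$ tends to $0$. This gives (A). If $\P(|\vartheta_1|\le(1-|\alpha|)a')\ge3/4$, then $D=[-a',a']\cap\{\xi\le a\}$ satisfies (B) for large $a$.

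\subsection{Existence of the eigenelements}
Let $r(\gamma):=\lim\|P_\gamma^n\one\|_\infty^{1/n}$. By (B), $r$ is positive, and $r(\gamma)>1$ for small $\gamma$. By (A) with $B=\{\xi\le a\}$ and $a$ small, $r(\gamma)<1$ for large $\gamma$. As $r$ is log-convex, it is continuous, and $r(\nu)=1$ for some $\nu>0$.

Take $\eps$ and $q$ from (A) for $\gamma=\nu$. Write $P_\nu=K+R$, where $K(x,\cdot)$ is the absolutely continuous part of $P_\nu(x,\cdot)$, restricted to the set where its density with respect to $\pi$ is at most $k_0:=\sup\kappa/\eps$. Then $R(x,\cdot)$ is carried by a set of $\pi$-measure at most $\eps$, so $R\one\le q$.

For $z>1$ let $f_z:=\sum_nz^{-n}P_\nu^n\one$. We claim that $\|f_z\|_\infty\to\infty$ as $z\downarrow1$. Otherwise $f:=\sum_nP_\nu^n\one$ would be bounded, and $P_\nu f=f-1\le(1-\|f\|_\infty^{-1})f$ would give $r(\nu)<1$. From $f_z=1+z^{-1}(K+R)f_z$ we get $(1-q)\|f_z\|_\infty\le1+k_0\pi(f_z)$. So $\pi(f_z)\to\infty$, and the functions $\phi_z:=f_z/\pi(f_z)$ are uniformly bounded as $z\downarrow1$. Let also $\lambda_z:=\sum_nz^{-n}\pi P_\nu^n/\pi(f_z)$, a probability measure. We have
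$$\phi_z=(I-R/z)^{-1}\Big(\frac{K\phi_z}z+\frac1{\pi(f_z)}\Big),\qquad\lambda_z=\Big(\frac{\lambda_zK}z+\frac\pi{\pi(f_z)}\Big)(I-R/z)^{-1}.$$
Along some sequence $z\downarrow1$, both $\phi_z$ and the densities of $\lambda_zK$ converge weakly-$*$ in $\L^\infty(\pi)$. Hence $\phi_z$ converges boundedly and pointwise, and $\lambda_z$ converges setwise. The limits satisfy $P_\nu\phi=\phi$, $\pi(\phi)=1$, $\lambda P_\nu=\lambda$ and $\lambda(\X)=1$. As $\pi\ll P(x,\cdot)$, $\phi>0$ everywhere. Rescaling $\lambda$ gives \eqref{eigen}. Since $\kappa$ is bounded, Theorem \ref{cells}(ii) applies.

\subsection{Arbitrary initial distribution}
Let $\X_0$ be a set of full $\pi$-measure on which the conclusions of Theorem \ref{cells} hold. Since $r(\gamma)<1$ for large $\gamma$, $\E_xN_t$ is locally bounded in $t$. So $a(x):=\sup_te^{-\nu t}\E_xN_t$ is finite on $\X_0$. For $B\subset\X$, let $\mathcal T_B$ be the set of cells all of whose strict ancestors have their type in $B$. If $\pi(B)\le\eps$, then (A) gives
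\begin{equation}\label{TB}
\E_x\sum_{u\in\mathcal T_B}e^{-\nu\sigma_u}\le b_0:=1+\frac{\sup\kappa}{1-q}\qquad\text{for all }x .
\end{equation}
Take $B=\{a>k\}$ with $k\ge1$ large. Every cell is either a cell of $\mathcal T_B$ with type in $B$, or belongs to the population founded by a cell of $\mathcal T_B$ with type outside $B$. Hence $a\le kb_0$ everywhere.

Now take $B=\X\setminus\X_0$. In both examples $\sup_xP(\kappa\one_B)(x)<1$, so $\mathcal T_B$ has finite expected cardinality, uniformly in $x$. Thus, apart from finitely many cells, the population is a finite non-empty union of populations founded by cells $v\in\mathcal T_B$ with $x_v\in\X_0$. If $W^v$ are their martingale limits, then $W=\sum_ve^{-\nu\sigma_v}W^v>0$ and $e^{-\nu t}N_t\to cW$ almost surely. As $h$ is bounded, $\E_xW=\E_x\sum_vL_v=h(x)$. Convergence in $\L^1(\P_\mu)$ follows by dominated convergence, using \eqref{TB} and the bounds on $a$ and $h$. \qed

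\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{A maximal inequality}

\begin{apro}\label{max}
There are an a.s.\ finite random variable $\Theta$ and a constant $b'$ such that, for every integrable characteristic $\psi\ge0$ and almost every $x$,
$$\limsup_jY_j(\psi)\le\Theta\|\psi\|\quad\P_x\text{-a.s.},\qquad\limsup_j\E_xY_j(\psi)\le b'h(x)\|\psi\| .$$
\end{apro}

\begin{proof}
By Lemma \ref{trunc}(a) and \eqref{m2o}, we may assume that $\psi=\varphi\in\L^1$. We first suppose that $m=1$ in \eqref{minor}.

\emph{Step 1: splitting.} By \eqref{minor}, there is a measurable function $p(x,y,\tau)\in[0,1]$, vanishing for $\tau>t_0$, such that the kernel
$$K(x,dy,d\tau):=p(x,y,\tau)\,\hP_x(X_1\in dy,T_1\in d\tau)$$
has type marginal $c_0\one_C(x)\one_C(y)\Pi(dy)$. Independently, \emph{mark} each child of type $y$, born at age $\tau$ to a mother of type $x$, with probability $p(x,y,\tau)$. The marks are regarded as part of the mother's life. We let $K$ act on functions of $(x,t)$ in the same way as $Q$, and we put $H:=\sum_n(Q-K)^n$. The same letters denote the corresponding kernels on $\X$.

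Let $\eta:=\Pi K=c_0\Pi(C)\one_C\Pi$ and $g(y):=\int\varphi(y,t)\,dt$. From $\Pi=\eta+\Pi(Q-K)$ we get $\eta H\le\Pi$ by iteration, so that
\begin{equation}\label{etaH}
\eta Hg\le\|\varphi\| .
\end{equation}
Moreover $\eta HQ\le\eta H(Q-K)+\Pi K=\eta H$, so irreducibility gives $\Pi\ll\eta H$. Since $\eta(Q-K)^nHg\le\eta Hg<\infty$ for all $n$, it follows that $Hg<\infty$ $\Pi$-a.e.

\emph{Step 2: blocks.} Let $v$ be the ancestor or a marked individual. Its \emph{block} consists of $v$ and of the descendants reached from $v$ through unmarked individuals only. The blocks partition the population. The ancestor and the marked individuals form an embedded branching process, in which the life of $v$ is the collection of the lives in its block. For this process, $Z_t(\varphi)$ is the sum associated with the characteristic
$$\sum_{u\in\mathrm{block}(v)}\frac{L_u}{L_v}\,\varphi\big(x_u,t-(\sigma_u-\sigma_v)\big).$$
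This characteristic has mean $H\varphi(x_v,t)$, and its integral $\Phi$ has mean $Hg(x_v)<\infty$. By \eqref{w1},
$$\E_x\sum_{v\text{ marked}}\min(L_v\Phi_v,1)^2=h(x)\,UKw_\Phi(x,0).$$
The function $Kw_\Phi$ satisfies the second inequality in \eqref{w2}, and $\|Kw_\Phi\|\le c_\nu\,\eta Hg<\infty$. By Lemma \ref{hopf}, condition \eqref{sum} holds for the embedded process. We apply Lemma \ref{trunc}(a) to that process. The term of the ancestor tends to $0$ because $Hg(x)<\infty$, so
$$Y_j(\varphi)\le\sum_{v\text{ marked}}L_v\int_{I_j}H\varphi(x_v,s-\sigma_v)\,ds+o(1).$$
Group the marked individuals according to their mothers. The sum on the right is then $Y_j(\psi')$ for the original process, where
$$\psi'(t):=h(x)^{-1}\sum_{|v|=1,\ v\text{ marked}}L_v\,H\varphi(x_v,t-\sigma_v).$$
This characteristic has mean $KH\varphi$ and is integrable by \eqref{etaH}. A second application of Lemma \ref{trunc}(a) gives
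$$Y_j(\varphi)\le Y_j(KH\varphi)+o(1)\quad\text{a.s.}$$
In expectation, the identity $U=H+UKH$ gives $\E_xY_j(\varphi)=\E_xY_j(KH\varphi)+o(1)$.

\emph{Step 3: conclusion for $m=1$.} Let $f(r):=c_0\int_CH\varphi(y,r)\,\Pi(dy)$. By \eqref{etaH}, $\int f\,dr\le\|\varphi\|/\Pi(C)$. Since $K$ is carried by $\tau\in[0,t_0]$,
$$Y_j(KH\varphi)\le\int_\T f(r)\sum_uL_u\one_{\{x_u\in C,\ \sigma_u+r\in I_j-[0,t_0]\}}\,dr\le\int_\T f(r)\,\Xi_{j\delta-t_0-r}\,dr .$$
Lemma \ref{small} now gives the result, with $\Theta=\Xi/\Pi(C)$ and $b'=b/\Pi(C)$.

\emph{Step 4: general $m$.} Colour all individuals except the ancestor black or white, by tossing a fair coin. The ancestor and the black individuals form a branching process, in which the children of $u$ are its black descendants with no black individual strictly in between. Its spine has kernel $\sum_{n\ge1}2^{-n}Q^n$. It therefore has the same $\nu$, $h$ and $\Pi$, it is irreducible and recurrent, and its birth times tend to infinity. It satisfies \eqref{minor} in one step, with constant $2^{-m}c_0$, and its sums $\Xi_t$ are at most those of the whole population. So Steps 1--3 apply to it, and likewise to the white individuals. Adding the two bounds gives the result, with $\Theta=2\Xi/\Pi(C)$ and $b'=2b/\Pi(C)$.
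\end{proof}

\subsection{Identification of the limit}
The next statement is proved in Section \ref{CD}.

\begin{apro}\label{dense}
Every $\varphi\in\L^1$ with $\langle\varphi\rangle=0$ lies in the closure of $(I-Q)\L^1$.
\end{apro}

Let $\psi\ge0$ be integrable, $\Phi:=\int\psi\,dt$ and $g(x):=\E_x\Phi$. Lemma \ref{trunc}(b) applies to $\psi\one_{\{\Phi\le kg\}}$, which tends to $\psi$ for the norm $\|\cdot\|$ as $k\to\infty$. By Proposition \ref{max} and linearity,
\begin{equation}\label{centre}
Y_j(\psi)-Y_j(\bar\psi)\to0\quad\text{a.s., for every integrable }\psi .
\end{equation}
Given $f\in\L^1$, apply this to $\psi(t):=h(x)^{-1}\sum_{|u|=1}L_uf(x_u,t-\sigma_u)$. We have $\bar\psi=Qf$ and $Z_t(\psi)=Z_t(f)-h(x)f(x,t)$. Hence $Y_j(f-Qf)\to0$ a.s. By Propositions \ref{max} and \ref{dense}, and by \eqref{centre} again, $Y_j(\psi)\to0$ a.s.\ for every integrable $\psi$ with $\langle\psi\rangle=0$.

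Let now $\psi\ge0$ be integrable. If $\beta<\infty$, we apply this to $\psi-\beta^{-1}\langle\psi\rangle\psi^0$, and Lemma \ref{nerman} gives
\begin{equation}\label{windows}
Y_j(\psi)\longrightarrow\delta\,\frac{\langle\psi\rangle}\beta\,W\quad\text{a.s.}
\end{equation}
If $\beta=\infty$, we use in place of $\psi^0$ an integrable $\psi^1$ with $0\le\psi^1\le\psi^0$. We get $\limsup Y_j(\psi)\le\delta W\langle\psi\rangle/\langle\psi^1\rangle$. As $\langle\psi^1\rangle$ can be arbitrarily large, \eqref{windows} still holds.

The same argument works with $\E_xY_j$ in place of $Y_j$. Indeed $\E_xY_j(\psi)=\E_xY_j(\bar\psi)$, and $\E_xY_j(f-Qf)=h(x)\int_{I_j}f(x,s)\,ds\to0$ for almost every $x$. It gives $\E_xY_j(\psi)\to\delta\beta^{-1}\langle\psi\rangle h(x)$.

\subsection{End of the proof}
Put $\psi(t):=e^{-\nu t}\chi(t)/h(x)$. Then $Z_t(\psi)=e^{-\nu t}\sum_u\chi_u(t-\sigma_u)$ and $\langle\psi\rangle/\beta=c_\chi$. For $\T=\Z$, \eqref{windows} is the desired convergence. For $\T=\R$, let $\psi^+(t)$ and $\psi^-(t)$ be the supremum and the infimum of $\psi$ on $(t-\delta,t+\delta)$. They are integrable by \eqref{dri}, and
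$$Y_j(\psi^-)\le\delta Z_t(\psi)\le Y_j(\psi^+)\qquad(t\in I_j).$$
As $\psi$ is c\`adl\`ag, $\langle\psi^\pm\rangle\to\langle\psi\rangle$ when $\delta=1/k\to0$, by dominated convergence. This proves the almost sure convergence and that of the expectation. The $\L^1$ statement follows from Scheff\'e's lemma. \qed

\section{Proof of Theorems \ref{KS} and \ref{cells}}\label{proofKS}

We use the following well-known fact. Let $\zeta_0$ be a finite function of a stationary ergodic sequence, and let $\zeta_n$ be its shifts. Then
\begin{equation}\label{cobord}
(\zeta_1-\zeta_0)^+\text{ or }(\zeta_1-\zeta_0)^-\text{ integrable}\ \Longrightarrow\ \zeta_1-\zeta_0\text{ integrable and }\zeta_n/n\to0\text{ a.s.}
\end{equation}
Indeed, $\zeta_n/n$ tends a.s.\ to $\E(\zeta_1-\zeta_0)\in[-\infty,\infty]$ by Birkhoff's theorem, and it tends to $0$ in probability by stationarity.

\begin{proof}[Proof of Theorem \ref{KS}]
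By ergodicity, $T_n/n\to\beta$ and $a:=\limsup n^{-1}\log^+V_n$ is constant. If $a<\infty$, then $\zeta_n:=\sup_{k\ge0}(\log^+V_{n+k}-(a+1)k)$ is finite and $\zeta_1\le\zeta_0+a+1$. So $a=0$ by \eqref{cobord}. This is Tanny's dichotomy.

Consider the law of the population with density $W_n/h(x)$ on the first $n$ generations. By \cite{LPP,BK}, it is realized by the spine, with ordinary independent populations founded by the sisters of its members. Under this law $W_n$ has a limit in $(0,\infty]$. We have $\E_xW=h(x)$ if this limit is a.s.\ finite, and $W=0$ $\P_x$-a.s.\ if it is a.s.\ infinite. If $a=\infty$, the limit is infinite, because $W_{n+1}\ge e^{-\nu T_n}V_n$. If $a=0$, the conditional expectation of $W_n$, $n\ge1$, given the spine and its families is at most $\sum_ke^{-\nu T_k}V_k<\infty$. The limit is then finite by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cells}]
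By \eqref{eigen}, $Ph=\phi$, so $\E_xW_1=\kappa e^{-\nu\xi}Ph(x)=h(x)$. The spine has transitions $P(x,dy)h(y)/\phi(x)$, and $T_1=\xi(X_0)$. These transitions are equivalent to those of $P$, and they preserve $\Pi$, which is a probability by \eqref{eigen}. So the spine is irreducible and recurrent, $\Pi$ is equivalent to $\pi$, and Hypothesis \ref{hyp} holds with $\beta=\Pi(\xi)$. The characteristic $\chi(t)=\one_{\{0\le t<\xi(x)\}}$ satisfies \eqref{dri} because $\ell$ is finite, and $c_\chi=c$. This proves (i).

For (ii), the definition of the spine gives
$$\hE_x\Big[\frac{e^{\nu T_1}h(X_0)}{h(X_1)}\Big]=\kappa(x),\qquad\hE_x\Big[\frac{e^{\nu T_1}V_0}{h(X_1)}\Big]=\kappa(x).$$
By Jensen's inequality, the $\log^+$ of each of these two ratios has $\hP_\Pi$-expectation at most $\Pi(\log(1+\kappa))<\infty$. As $T_1\ge0$, the first ratio shows that $(\log h(X_0)-\log h(X_1))^+$ is integrable. By \eqref{cobord}, this increment is integrable and $\log h(X_n)=o(n)$. Returning to the first ratio, $T_1$ is integrable, so $\beta<\infty$ and $c>0$. The second ratio shows that $\log V_n$ exceeds $\log h(X_{n+1})$ by at most a stationary integrable term. Hence $\log^+V_n=o(n)$, and $\E_xW=h(x)$ by Theorem \ref{KS}.

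Finally, let $q(x):=\P_x(W=0)$. Then $q(x)=\E_x\prod_{|u|=1}q(x_u)\le Pq(x)$. As $\pi$ is invariant and ergodic, $q$ is a.e.\ constant. Since $\kappa\ge2$, this constant satisfies $q\le q^2$, and it is smaller than $1$. So $q=0$.
\end{proof}

\begin{arem}\label{sharp}
Suppose that $P(x,\cdot)=\pi$. Then we may take $h=\kappa e^{-\nu\xi}$, and the spine types are i.i.d.\ with law $\Pi$. If the limit $cW$ is not zero, then $\beta<\infty$ and $\log^+V_n=o(n)$. As $V_n\ge e^{-\nu\xi(X_n)}h(X_{n+1})$, the Borel--Cantelli lemma gives $\Pi(\log^+h)<\infty$. Hence $\Pi(\log\kappa)\le\Pi(\log^+h)+\nu\beta<\infty$.
\end{arem}

\section{Proof of Proposition \ref{dense}}\label{CD}

Let $\cP$ govern the reversed spine, that is, the Markov random walk for which $(X_0,X_1,T_1)$ has under $\cP_\Pi$ the law of $(X_1,X_0,T_1)$ under $\hP_\Pi$. Time reversal preserves conservativity and ergodicity \cite{Fo}. So, under $\cP_\Pi$, shift-invariant functions of $(X_n,T_{n+1}-T_n)_{n\ge0}$ are a.s.\ constant, and every event of positive measure is realized by infinitely many shifts of almost every path. In particular $T_n\to\infty$. By symmetry, \eqref{minor} holds for $\cP_x$ for almost every $x$.

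By the Hahn--Banach theorem, it suffices to show that a bounded function $g$ annihilating $(I-Q)\L^1$ is a.e.\ constant. Such a function satisfies
\begin{equation}\label{harm}
g(x,t)=\cE_x\,g(X_1,t+T_1)
\end{equation}
almost everywhere. If $\T=\R$, we convolve $g$ in $t$ with a smooth approximation of the identity. We may thus assume that $g$ is Lipschitz in $t$, uniformly in $x$, and that \eqref{harm} holds for almost every $x$ and all $t$.

\emph{Step 1: $g$ is periodic in $t$.} For each $t$, $\Gamma_n(t):=g(X_n,t+T_n)$ is a bounded martingale. So $\Gamma_n$ converges a.s., locally uniformly, to a random continuous function $\Gamma$, and $g(x,\cdot)=\cE_x\Gamma$. Put $d(f,f'):=\sup_te^{-|t|}|f(t)-f'(t)|$. Then $d(\Gamma_n,\Gamma)\to0$. By dominated convergence for conditional expectations (Hunt's lemma),
$$\Delta_n:=\cE\big[d(\Gamma_{n+m},\Gamma_n)\mid(X_k,T_k)_{k\le n}\big]\to0\quad\text{a.s.}$$
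When $X_n\in C$, \eqref{minor} gives
$$c_0\int_Cd_n(z)\,\Pi(dz)\le\Delta_n,\qquad d_n(z):=\min_{s\in[0,t_0]\cap\T}d\big(g(z,\cdot+T_n+s),\Gamma_n\big).$$
Choose $t_1$ such that the event
$$\{X_0\in C,\text{ and for some }k,\ X_k\in C\text{ and }t_0+1\le T_k\le t_1\}$$
has positive measure. Almost surely there are then pairs $n<n'$, with $n$ arbitrarily large, such that $X_n,X_{n'}\in C$ and $t_0+1\le T_{n'}-T_n\le t_1$. For each such pair there is $z\in C$ with
$$d_n(z)+d_{n'}(z)\le\frac{\Delta_n+\Delta_{n'}}{c_0\Pi(C)} .$$
So there are $s,s'\in[0,t_0]\cap\T$ for which both $g(z,\cdot+T_n+s)$ and $g(z,\cdot+T_{n'}+s')$ tend to $\Gamma$ along these pairs. These two functions are translates of each other by an amount in $[1,t_0+t_1]$. By compactness, $\Gamma$ has a period in this interval.

Shifting the path only translates $\Gamma$. So the smallest period of $\Gamma$ in $[1,t_0+t_1]$ is shift-invariant, and hence a.s.\ equal to a constant $a\in\T$. Therefore $g(x,\cdot)=\cE_x\Gamma$ has period $a$ for almost every $x$.

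\emph{Step 2: Fourier coefficients.} Let $e^{i\theta a}=1$ and $f(x):=\int_{[0,a)\cap\T}g(x,t)e^{-i\theta t}\,dt$. By \eqref{harm},
$$f(x)=\cE_x\big[e^{i\theta T_1}f(X_1)\big].$$
Thus $|f(X_n)|$ is a bounded submartingale, and by recurrence $|f|$ is a.e.\ constant. Suppose that this constant is not zero. Then equality holds in the triangle inequality, so that $f(X_1)=e^{i\theta T_1}f(X_0)$ $\hP_\Pi$-a.s. By Hypothesis \ref{hyp}(ii), the character $e^{i\theta t}$ is trivial on $\T$, and then $f$ is constant by ergodicity. So all Fourier coefficients of $g(x,\cdot)$ vanish except the mean, which does not depend on $x$. Hence $g$ is constant. \qed

\section{Two counter-examples}\label{counter}

The non-lattice condition cannot be omitted from Theorem \ref{cells}, and Theorem \ref{analytic} cannot give more than a Ces\`aro limit. Take $\xi\equiv1$ and $\kappa\equiv2$. Then $g_n(\gamma)=e^{-\gamma}(2e^{-\gamma})^n$, so the model is multiplicatively ergodic with $\nu=\log2$. But $e^{-\nu t}N_t=2^{\lfloor t\rfloor-t}$ has no limit.

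Nor can irreducibility be replaced in Theorem \ref{main} by ergodicity, or even by mixing. Take $\T=\Z$, $\X=[0,1)$ with the Lebesgue measure $\Pi$, and $F(x)=2x$ modulo $1$. Let an individual of type $x$ have, at age $1$, two children of type $F(x)$. Then $h=1$, $\nu=\log2$ and $W=1$. The spine is stationary and mixing, so it satisfies Hypothesis \ref{hyp}(ii). Yet
$$2^{-n}\sum_{|u|=n}\one_{[1/2,1)}(x_u)$$
is the $(n+1)$-th binary digit of $x$, which diverges for almost every $x$.

\end{document}
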